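\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Existentially closed fields with actions of ind-finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 14L15, 13N15, 20F50.}
\thanks{\textit{Key words and phrases}. Model companion, formal group, group scheme action, locally finite group.}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\norm}{Norm}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
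\newcommand{\ka}{k^{\mathrm{alg}}}
\newcommand{\gdcf}{\fG\text{-}\mathrm{DCF}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We determine when the theory of fields with an action of a direct limit of finite group schemes has a model companion, provided that the Galois group of the base field acts on the geometric points through a prosolvable group. This happens exactly when the Lie algebra is finite-dimensional and every primary subgroup of the group of geometric points is finite or Pr\"ufer. We axiomatize these model companions, and we show that the criterion fails for some non-solvable Galois actions.
\end{abstract}
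\maketitle

\section{Introduction}
\noindent
The subject of this paper is the model theory of fields acted on by an \emph{ind-finite group scheme}, that is, by a directed union of finite group schemes. Formal group laws in positive characteristic, $p$-divisible groups and locally finite groups are all of this form. The corresponding operators are iterative Hasse-Schmidt derivations, automorphisms, and combinations of the two. We give a necessary and sufficient condition for the theory of such fields to have a model companion.

Hoffmann and Kowalski \cite{HK1}, extending work of Ziegler \cite{Zie}, proved that a model companion exists for each finite-dimensional formal group law over a perfect field of positive characteristic. In \cite[Section 6]{HK1} they suggested looking at other direct systems of finite group schemes. Finite groups were treated in \cite{Sjo,HK2}, and a single finite group scheme in \cite{HK3}. The recent frameworks of Dobrowolski and Le\'on S\'anchez \cite{DL} and of Gogolok \cite{Gog} give many more model companions, for finite families of operators. For infinite systems which are not connected, the strongest result known to us is due to Beyarslan and Kowalski \cite{BK1}: actions of a torsion Abelian group have a model companion if and only if each primary part of the group is finite or Pr\"ufer. An extension to locally finite nilpotent groups is proposed at the end of \cite{BK2}.

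Our main result contains the existence theorems of \cite{HK1} and \cite{HK3} and the classification of \cite{BK1}.

\begin{theorem}\label{main}
Let $\fG$ be an ind-finite group scheme over a field $k$, let $\Gamma=\fG(\ka)$, and let $G$ be the image of $\aut(\ka/k)$ in $\aut(\Gamma)$. Consider the following conditions.
\begin{enumerate}
\item[(L)] The Lie algebra $\lie(\fG)$ is finite-dimensional.
\item[(S)] For every prime $\ell$, every $\ell$-subgroup of $\Gamma$ is finite or isomorphic to the Pr\"ufer group $C_{\ell^\infty}$.
\end{enumerate}
If the theory of $\fG$-fields has a model companion, then {\rm(L)} and {\rm(S)} hold. The converse is true whenever $G$ is prosolvable or $\Gamma$ is finite.
\end{theorem}

Thus the classification is complete for all $\fG$ over a separably closed or finite field. Over an arbitrary field, it is complete for connected $\fG$ (smooth or not), for $p$-divisible groups, and for all locally finite groups. We also give axioms for the model companions and show that they are simple. The assumption on $G$ cannot be omitted: we construct a twisted form of a constant group scheme which satisfies (L) and (S) and has no model companion.

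Several ideas are borrowed. The description of existentially closed fields by pseudo algebraically closed (PAC) fields of constants and Frattini covers goes back to \cite{Sjo}. It was developed in \cite{HK2,BK1}, and Galois-theoretic methods were applied to finite group schemes in \cite{HK3}. Our use of Weil restriction is a scheme-theoretic version of an induction argument of Hrushovski \cite[Proposition 2.2]{BK1}. The necessity of (S) follows the counting method of \cite{BK2}, and the necessity of (L) uses the obstruction known for infinitely many commuting derivations \cite{KP}. The main new ingredient is the uniform bound of Theorem \ref{uniform}, which relies on theorems of Belyaev and Kargapolov about locally finite groups.

Here is the plan. Section \ref{secdef} fixes the notation and states the results we quote. Section \ref{secalg} develops the algebra of $\fG$-fields and translates their algebraic extensions into Galois theory. Section \ref{secgroups} is purely group-theoretic and proves the uniform bound. In Section \ref{secmc} we prove Theorem \ref{main} and derive its consequences. The twisted example is in Section \ref{sectwist}.

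\subsection{Sylow subgroups and model theory}
We explain informally where (S) comes from. Write $\fG=\bigcup_i\fg_i$. An existentially closed $\fG$-field $K$ has no proper algebraic $\fG$-extension. By compactness, each proper finite extension $M$ of $K$ already fails to embed in a $\fg_i$-extension of $K$ for some $i$. For a fixed $i$ this failure is a first-order property. The problem is therefore to bound $i$ in terms of $[M:K]$.

For $\fG=C_{\ell^\infty}$, the absolute Galois groups of the fields of constants fit together into the cover $\Qq_\ell\to\Qq_\ell/\Zz_\ell$, and the level $C_\ell$ suffices. For $\fG=C_\ell\times C_{\ell^\infty}$, these Galois groups map onto non-Abelian free pro-$\ell$ groups. The Schreier formula then forces $K$ to have infinitely many extensions of degree $\ell$, and no bound exists. Both examples are treated in \cite{BK1}. In general $\Gamma$ is not the product of its Sylow subgroups and the absolute Galois group of $K$ is not normal in the cover, so we have to control the interaction between different primes.

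\section{Definitions, notation and conventions}\label{secdef}
\noindent
The following data stay fixed.
\begin{itemize}
\item A field $k$ of characteristic $p\geqslant0$. The letters $\ell,q$ denote primes, possibly equal to $p$.
\item A direct system $\fG=(\fg_i)_{i\in I}$ of finite group schemes over $k$, where $I$ is directed and the transition maps are closed immersions.
\item The Hopf algebra $\Oo(\fg_i)$ of $\fg_i$, its dimension $d_i$ and its dual $\Hh_i$. We put $\Hh=\bigcup_i\Hh_i$ and $\lie(\fG)=\bigcup_i\lie(\fg_i)\subseteq\Hh$. If $p=0$, then $\lie(\fG)=0$.
\item The finite groups $\Gamma_i=\fg_i(\ka)$, their union $\Gamma$, and the profinite group $G\leqslant\aut(\Gamma)$ induced by $\aut(\ka/k)$. Each $\Gamma_i$ is $G$-invariant.
\end{itemize}

A \emph{$\fg_i$-ring} is a $k$-algebra $R$ with a right action of $\fg_i$ on $\spec(R)$, given by a coaction $\rho_i:R\to R\otimes_k\Oo(\fg_i)$. A \emph{$\fG$-ring} is a $k$-algebra with compatible actions of all the $\fg_i$. Each $h\in\Hh_i$ gives an operator $\partial_h=(\id\otimes h)\circ\rho_i$, which is a derivation if $h\in\lie(\fg_i)$. For a $\fg_i$-field $K$, we write
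$$K_i=\{x\in K\mid\rho_i(x)=x\otimes1\}$$
for its field of \emph{$\fg_i$-constants}. A \emph{$\fg_i$-extension} or \emph{$\fG$-extension} always means an extension of fields.

Let $\Ll_i$ be the language of $k$-algebras with the symbols $\partial_h$ for $h\in\Hh_i$, and let $\Ll=\bigcup_i\Ll_i$. The $\Ll$-theory of $\fG$-fields is the union of the $\Ll_i$-theories of $\fg_i$-fields. It is inductive, so it has a model companion if and only if the class of existentially closed (e.c.) $\fG$-fields is elementary. In this case we say that $\gdcf$ \emph{exists}.

\begin{lemma}\label{compact}
Let $K$ be a $\fG$-field and let $\psi$ be an existential $\Ll_i$-sentence with parameters in $K$. If for every $j\geqslant i$ the sentence $\psi$ holds in some $\fg_j$-extension of $K$, then it holds in some $\fG$-extension of $K$.
\end{lemma}
\begin{proof}
Every finite part of the theory of $\fG$-fields and of the diagram of $K$ holds in all $\fg_j$-extensions of $K$, for $j$ large enough. Apply the compactness theorem.
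\end{proof}

\subsection{Profinite groups and PAC fields}
Subgroups of topological groups are closed unless stated otherwise. We use profinite Sylow theory as in \cite{RZ}, and $\Phi$ denotes the Frattini subgroup. Let $\pi$ be a set of primes and $\pi'$ its complement. If every composition factor of a finite group is a $\pi'$-group or has prime order, then the group has Hall $\pi'$-subgroups and they are all conjugate \cite[Section 6.3]{Gor}. The same holds for inverse limits of such groups.

We need the following facts from \cite[Chapters 11 and 22]{FJ}. Being PAC is a first-order property. A PAC field is e.c.\ in each of its regular extensions, and its absolute Galois group is projective. Subgroups of projective profinite groups are projective, and homomorphisms from a projective group lift along arbitrary epimorphisms of profinite groups. A field is \emph{bounded} if it has only finitely many separable extensions of each degree.

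\subsection{Locally finite groups}
The largest normal $\ell'$-subgroup of a locally finite group $A$ is denoted by $O_{\ell'}(A)$. A group is \emph{Chernikov} if it has a normal subgroup of finite index which is a product of finitely many Pr\"ufer groups.

\begin{fact}\label{belyaev}
Let $A$ be a locally finite group whose $\ell$-subgroups are Chernikov for all primes $\ell$.
\begin{enumerate}
\item {\rm(Belyaev \cite{Bel}; see also \cite[Section 3.5]{Dix}.)} The group $A$ has a locally solvable normal subgroup of finite index.
\item {\rm(Kargapolov; see \cite[Section 2.5]{Dix}.)} If $A$ is locally solvable, then $A/O_{\ell'}(A)$ is Chernikov for every $\ell$.
\end{enumerate}
\end{fact}

Let $\Lambda$ be the set of primes $\ell$ for which the $\ell$-part of $|\Gamma_i|$ is unbounded.

\begin{lemma}\label{structure}
Assume {\rm(S)}.
\begin{enumerate}
\item If $\ell\notin\Lambda$, then $O_{\ell'}(\Gamma)$ has finite index in $\Gamma$.
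\item If $\ell\in\Lambda$, then the $\ell$-elements of $\Gamma$ form a subgroup isomorphic to $C_{\ell^\infty}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a locally solvable normal subgroup of finite index in $\Gamma$. For each prime $q$ we have $O_{q'}(A)\leqslant O_{q'}(\Gamma)$, so $\Gamma/O_{q'}(\Gamma)$ is Chernikov. This quotient has no non-trivial normal $q'$-subgroup, so its divisible subgroup of finite index is a $q$-group. If $q\notin\Lambda$, that subgroup is trivial, which gives (1).

Let $\ell\in\Lambda$. The union of a strictly increasing chain of Sylow $\ell$-subgroups of suitable groups $\Gamma_i$ is an infinite $\ell$-group $D$, so $D\cong C_{\ell^\infty}$. For $q\neq\ell$, the image of $D$ in $\Gamma/O_{q'}(\Gamma)$ is divisible, hence a $q$-group, hence trivial. So $D$ lies in the normal $\ell$-subgroup $\bigcap_{q\neq\ell}O_{q'}(\Gamma)$. By (S), no $\ell$-subgroup properly contains $D$. Therefore $D$ is normal, and then it contains every $\ell$-element.
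\end{proof}

\section{Finite group schemes and their fields of constants}\label{secalg}
\noindent
Nothing is assumed about $\Gamma$ or $G$ in this section.

\subsection{Free actions}
\begin{definition}
Let $h_1,\ldots,h_{d_i}$ be a basis of $\Hh_i$. A $\fg_i$-field $K$ is \emph{free} if there are $x_1,\ldots,x_{d_i}\in K$ with $\det(\partial_{h_a}(x_b))\neq0$. A $\fG$-field is \emph{free} if it is a free $\fg_i$-field for every $i$.
\end{definition}

\begin{lemma}\label{torsor}
Let $K$ be a free $\fg_i$-field and let $L$ be a $\fg_i$-extension of $K$.
\begin{enumerate}
\item The map $K\otimes_{K_i}K\to K\otimes_k\Oo(\fg_i)$ given by $a\otimes b\mapsto a\rho_i(b)$ is an isomorphism. In particular, $[K:K_i]=d_i$.
\item The field $L$ is free and $L=L_i\otimes_{K_i}K$. Conversely, if $M\supseteq K_i$ is a field and $M\otimes_{K_i}K$ is a field, then the latter is a $\fg_i$-extension of $K$ with trivial action on $M$.
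\item Let $A$ be the separable algebraic closure of $K_i$ in $L_i$. Then $AK=A\otimes_{K_i}K$ is the separable algebraic closure of $K$ in $L$. In particular, this closure is a $\fg_i$-subfield of $L$.
\item The natural map $K\otimes_k\lie(\fg_i)\to\der_{K_i}(K)$ is an isomorphism. If $p>0$, then the common kernel of $\lie(\fg_i)$ on $K$ is $K^pK_i$, and $[K:K^pK_i]=p^{\dim\lie(\fg_i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\rho_i(x_b)$ form a $K$-basis of $K\otimes_k\Oo(\fg_i)$, so the map in (1) is onto. For a coaction of a finite-dimensional Hopf algebra, surjectivity of this map implies bijectivity (Kreimer--Takeuchi, see \cite[Theorem 8.3.1]{Mon}).

The same elements $x_b$ show that $L$ is free. They are linearly independent over $L_i$, because the operators $\partial_h$ are $L_i$-linear. By (1), they form a basis of $K$ over $K_i$ and of $L$ over $L_i$. For the converse in (2), extend $\rho_i$ by $M$-linearity.

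For (3), the extension $K\subseteq AK$ is separable algebraic and $L=L_i\otimes_AAK$. As $A$ is separably closed in $L_i$, the scheme $\spec(L_i)$ is geometrically irreducible over $A$. Hence $\spec(L)$ is geometrically irreducible over $AK$, so $AK$ is separably closed in $L$.

The isomorphism in (1) takes the multiplication map to the counit. Comparing the lifts of these two maps to $K[\varepsilon]/(\varepsilon^2)$ gives the first assertion of (4). The rest is the standard description of $\der_{K_i}(K)$ by a $p$-basis of $K$ over $K^pK_i$.
\end{proof}

\begin{definition}
A $\fG$-field $K$ is \emph{strict} if $p=0$, or if $p>0$ and the common kernel of $\lie(\fG)$ on $K$ is $K^p$. It is \emph{$\fG$-closed} if it has no proper separable algebraic $\fG$-extension.
\end{definition}

\begin{lemma}\label{separable}
Assume {\rm(L)}. Then every $\fG$-extension $L$ of a free strict $\fG$-field $K$ is separable.
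\end{lemma}
\begin{proof}
We may assume that $p>0$. Choose $i$ with $\lie(\fg_i)=\lie(\fG)$, and a basis $h_1,\ldots,h_e$ of this Lie algebra. By Lemma \ref{torsor}(4), we have $K^pK_i=K^p$, and $K$ has a $p$-basis $b_1,\ldots,b_e$ with $\det(\partial_{h_r}(b_s))\neq0$. The derivations $\partial_{h_r}$ extend to $L$, so $b_1,\ldots,b_e$ stay $p$-independent in $L$.
\end{proof}

\subsection{Constructing extensions}
Lemma \ref{compact} allows us to carry out all the constructions at a finite level.

\begin{prop}\label{extensions}
Let $K$ be a $\fG$-field and $i\in I$.
\begin{enumerate}
\item Some $\fG$-extension of $K$ is a free $\fg_i$-field.
\item If $K$ is free, $p>0$ and $a\in K$ is killed by $\lie(\fG)$, then $a$ has a $p$-th root in some $\fG$-extension of $K$.
\item If $K$ is free and $V$ is a geometrically integral affine $K_i$-variety, then $V(L_i)\neq\emptyset$ for some $\fG$-extension $L$ of $K$.
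\end{enumerate}
\end{prop}
\begin{proof}
Each conclusion is an existential sentence. By Lemma \ref{compact}, it suffices to fix $j\geqslant i$ and to satisfy this sentence in a $\fg_j$-extension.

(1) Let $\Hh_j$ act on itself by left multiplication. Then $R=K\otimes_k\sym(\Hh_j^{\oplus d_i})$ is a $\fg_j$-ring and a polynomial ring over $K$. For $0\neq r\in R$, the element $\rho_j(r)$ is the image of $r\otimes1$ under an automorphism of $R\otimes_k\Oo(\fg_j)$, so it is not a zero divisor. It is thus invertible in the Artinian ring $\mathrm{Frac}(R)\otimes_k\Oo(\fg_j)$, and the action extends to $\mathrm{Frac}(R)$. Let $x_b$ be the element $1$ of the $b$-th copy of $\Hh_j$. For a basis $(h_a)$ of $\Hh_i$, the elements $\partial_{h_a}(x_b)$ are algebraically independent, so their determinant is non-zero.

(2) By Lemma \ref{torsor}(4), we have $a\in K^p(c_1,\ldots,c_r)$ for some $c_1,\ldots,c_r\in K_j$. If $c_1\notin K^p$, then $K_j(c_1^{1/p})\otimes_{K_j}K$ is a field, hence a $\fg_j$-extension of $K$. Repeating this step, we get a $\fg_j$-extension in which all the $c_s$ are $p$-th powers. There $a$ is a $p$-th power too.

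(3) After shrinking $V$, we may assume that it is smooth. Let $W$ be the Weil restriction of $V$ along the finite extension $K_j\subseteq K_i$. It is smooth and geometrically connected \cite[Appendix A.5]{CGP}: over an algebraic closure, it is a product of iterated bundles of affine spaces over conjugates of $V$. Hence $M=K_j(W)$ is regular over $K_j$, and $L=M\otimes_{K_j}K$ is a $\fg_j$-extension of $K$. The generic point of $W$ is a point of $V(M\otimes_{K_j}K_i)\subseteq V(L_i)$.
\end{proof}

\subsection{Galois groups}\label{secgalois}
We first describe abstractly the groups which will occur.

\begin{definition}
A \emph{$\Gamma$-system} is a topological group $E$ with a continuous homomorphism
$$\varphi:E\to\Gamma\rtimes G,\qquad\varphi(\sigma)=(z(\sigma),\bar\sigma),$$
where $\Gamma$ is discrete, such that the map $z$ is onto and $N:=z^{-1}(1)$ is profinite.
\end{definition}

The group $E$ acts transitively on the set $\Gamma$ by $\sigma*\gamma=z(\sigma)\bar\sigma(\gamma)$, and $N$ is the stabilizer of $1$. For a $G$-invariant subgroup $O\leqslant\Gamma$, the set $z^{-1}(O)$ is an open subgroup containing $N$ with index $|O|$. In particular, $E$ is the union of the open profinite subgroups $E_i:=z^{-1}(\Gamma_i)$.

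We call a subgroup $F$ \emph{$i$-transitive} if $F\leqslant E_i$ and $FN=E_i$. In this case $[F:F\cap N]=|\Gamma_i|$. If $F$ is $j$-transitive and $i\leqslant j$, then $F\cap E_i$ is $i$-transitive.

\begin{definition}\label{defmin}
A $\Gamma$-system $E$ is \emph{minimal} if for every proper open subgroup $U<N$ there is $j\in I$ such that no $j$-transitive subgroup $F$ satisfies $F\cap N\leqslant U$.
\end{definition}

Let $K$ be a free $\fG$-field. Fix an algebraic closure $\Omega$ of $K$ and a $k$-embedding $\ka\subseteq\Omega$. Put
$$N=\aut(\Omega/K),\qquad E_i=\aut(\Omega/K_i),\qquad E=\bigcup_iE_i,$$
where each $E_i$ has the Krull topology and is open in $E$. Let $y\in\spec(K)(\Omega)$ be the inclusion. By Lemma \ref{torsor}(1), the map $\gamma\mapsto y\cdot\gamma$ is a bijection from $\Gamma_i$ onto $\Hom_{K_i}(K,\Omega)$. So for $\sigma\in E$ there is a unique $z(\sigma)\in\Gamma$ with $\sigma(y)=y\cdot z(\sigma)$. Let $\bar\sigma\in G$ be induced by $\sigma|_{\ka}$. Then $\sigma(y\cdot\gamma)=y\cdot z(\sigma)\bar\sigma(\gamma)$, so $\sigma\mapsto(z(\sigma),\bar\sigma)$ is a homomorphism. We have $z(E_i)=\Gamma_i$ and $z^{-1}(1)=N$. Thus $E$ is a $\Gamma$-system and the two uses of the notation $E_i$ agree. We call $E$ \emph{the $\Gamma$-system of $K$}.

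\begin{lemma}\label{dictionary}
Let $K$ be a free $\fG$-field, let $M\subseteq\Omega$ be a separable extension of $K$ of degree $n$, and put $U=\aut(\Omega/M)$. For $i\in I$, the following are equivalent.
\begin{enumerate}
\item $M$ embeds over $K$ in a $\fg_i$-extension of $K$.
\item There is an $i$-transitive subgroup $F$ with $F\cap N\leqslant U$.
\item $M$ embeds over $K$ in a $\fg_i$-extension of $K$ of degree at most $(n|\Gamma_i|)!$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a separable algebraic extension $A\subseteq\Omega$ of $K_i$, the finite $A$-algebra $A\otimes_{K_i}K$ is reduced. So it is a field if and only if $\aut(\Omega/A)$ is transitive on $\Hom_{K_i}(K,\Omega)$, that is, if and only if $\aut(\Omega/A)$ is $i$-transitive.

Assume (1). By Lemma \ref{torsor}(3), we may take the extension to be $AK=A\otimes_{K_i}K$ with $A$ separable algebraic over $K_i$. We embed it in $\Omega$ over $M$. Then $F=\aut(\Omega/A)$ satisfies (2).

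Assume (2). The normal core $U^c$ of $U$ in $E_i$ has index at most $(n|\Gamma_i|)!$, and $FU^c\cap N=(F\cap N)U^c\leqslant U$. Let $A$ be the separable extension of $K_i$ corresponding to $FU^c$. Then $AK=A\otimes_{K_i}K$ is a separable $\fg_i$-extension of $K$ of degree $[E_i:FU^c]$, and it contains $M$. This gives (3), which clearly implies (1).
\end{proof}

\begin{cor}\label{closedmin}
The $\Gamma$-system of a free $\fG$-closed field $K$ is minimal.
\end{cor}
\begin{proof}
Suppose that $U$ violates Definition \ref{defmin}. By Lemma \ref{dictionary}, the corresponding proper separable extension of $K$ embeds in a $\fg_j$-extension for every $j$. By Lemma \ref{compact}, it embeds in a $\fG$-extension $L$. By Lemma \ref{torsor}(3), the separable algebraic closure of $K$ in $L$ is a proper $\fG$-extension of $K$, a contradiction.
\end{proof}

\section{Minimal $\Gamma$-systems}\label{secgroups}
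\noindent
In this section $E$ is a minimal $\Gamma$-system and $N_0=\ker\varphi\leqslant N$. Our goal is to show that the index $j$ in Definition \ref{defmin} can be chosen depending only on $[N:U]$.

\subsection{Frattini arguments}
\begin{lemma}\label{frattini}
We have the following.
\begin{enumerate}
\item If $F\leqslant E$ and $FN=E$, then $F=E$.
\item The group $N_0$ is pronilpotent.
\item Let $R$ be an open normal subgroup of $E$, and let $\mathcal C$ be a class of finite groups closed under subgroups and quotients. Assume that for every $j$ there is a $j$-transitive subgroup $F_j$ such that $F_j\cap R$ is pro-$\mathcal C$. Then $E_i\cap R$ is pro-$\mathcal C$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F\neq E$, then $F\cap N$ lies in a proper open subgroup of $N$. Since $F\cap E_j$ is $j$-transitive for every $j$, this contradicts minimality.

(2) Let $S$ be a Sylow subgroup of $N_0$. The Frattini argument gives $E=\norm_E(S)N_0$, so $S$ is normal by (1).

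(3) Let $N'$ be an open normal subgroup of $E_i$ contained in $N\cap R$. There are only finitely many groups $U$ with $N'\leqslant U<N$. By minimality, there is $j\geqslant i$ such that $F_j\cap N$ lies in none of them, so $(F_j\cap N)N'=N$. It follows that $(F_j\cap E_i)N'=E_i$, and then $(F_j\cap E_i\cap R)N'=E_i\cap R$. Hence $(E_i\cap R)/N'\in\mathcal C$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{saturated}
Let $A$ be a finite group. If $A/\Phi(A)$ has a normal cyclic Sylow $\ell$-subgroup, then so does $A$.
\end{lemma}
\begin{proof}
Let $S$ be a Sylow $\ell$-subgroup of $A$. As $S\Phi(A)$ is normal, we have $A=\norm_A(S)\Phi(A)$, so $S$ is normal. Write $A=S\rtimes C$. By Maschke's theorem, the image of $S\cap\Phi(A)$ in $S/\Phi(S)$ has a $C$-invariant complement $S'/\Phi(S)$. Then $S'C\Phi(A)=A$, so $S'C=A$ and $S'=S$. Thus $S\cap\Phi(A)\leqslant\Phi(S)$. Hence $S/\Phi(S)$ is cyclic, and so is $S$.
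\end{proof}

\subsection{Normal Sylow and Hall subgroups}
\begin{prop}\label{prufer}
Assume that {\rm(S)} holds and that $G$ is prosolvable. If $\ell\in\Lambda$, then every $E_i$ has a normal procyclic Sylow $\ell$-subgroup.
\end{prop}
\begin{proof}
Let $D\cong C_{\ell^\infty}$ be the characteristic subgroup of $\Gamma$ from Lemma \ref{structure}(2), written additively. An element $\sigma\in z^{-1}(D)$ acts on $D$ by $x\mapsto z(\sigma)+u_\sigma x$, where $u_\sigma\in\Zz_\ell^\times$.

\medskip\noindent
{\bf Claim 1.} For every $x\in D$ there is $\tau\in E$ with $z(\tau)=x$ and $u_\tau=1$.
\begin{proof}[Proof of Claim 1]
This is clear if $u_\sigma=1$ for all $\sigma$. Suppose that $u_\sigma\neq1$. Then $(u_\sigma-1)D=D$, so $\sigma$ has a fixed point in $D$. After conjugating $\sigma$ in $z^{-1}(D)$, we may assume that $z(\sigma)=0$. For $\nu\in z^{-1}(D)$, the commutator $\sigma\nu\sigma^{-1}\nu^{-1}$ acts on $D$ as the translation by $(u_\sigma-1)z(\nu)$. Every element of $D$ has this form.
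\end{proof}

\noindent
{\bf Claim 2.} The group $\varphi(E)$ contains $D\times\{1\}$.
\begin{proof}[Proof of Claim 2]
Fix $x\in D$. Let $G'$ be an open normal subgroup of $G$, of index $r$. Choose $x'\in D$ with $rx'=x$, and take $\tau$ for $x'$ as in Claim 1. Then $z(\tau^r)=x$ and $\bar\tau^r\in G'$. Since $z^{-1}(x)$ is compact and $G'$ is arbitrary, there is $\sigma\in z^{-1}(x)$ with $\bar\sigma=1$.
\end{proof}

Fix $j$, and put $D_j=D\cap\Gamma_j$ and $T=\varphi^{-1}(D_j\times\{1\})$. Then $T$ is normal in $E_j$. By Claim 2, we have $T/N_0\cong D_j$ and $TN=z^{-1}(D_j)$. The quotient $E_j/T$ embeds in $(\Gamma_j/D_j)\rtimes G$, where $\Gamma_j/D_j$ is an $\ell'$-group and $G$ is prosolvable. So $E_j/T$ has a Hall $\ell'$-subgroup $C/T$. The index $[E_j:TN]=[\Gamma_j:D_j]$ is prime to $\ell$, hence $E_j=CTN=CN$.

By Zorn's lemma and compactness, there is a subgroup $F_j\leqslant C$ minimal with $F_jN_0=C$. It is $j$-transitive, and $F_j\cap N_0\leqslant\Phi(F_j)$. The group $F_j/(F_j\cap N_0)\cong C/N_0$ has the normal cyclic Sylow $\ell$-subgroup $T/N_0$. By Lemma \ref{saturated}, every finite quotient of $F_j$ has a normal cyclic Sylow $\ell$-subgroup. We conclude by Lemma \ref{frattini}(3) with $R=E$.
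\end{proof}

\begin{prop}\label{hall}
Assume that $G$ is prosolvable. Let $\pi$ be a set of primes, and let $O$ be a characteristic $\pi'$-subgroup of finite index in $\Gamma$. Let $R$ be the kernel of the action of $E$ on the set $\Gamma/O$ induced by $*$. Then $E$ has a normal subgroup $Q\leqslant R$ such that $Q\cap N$ is pro-$\pi'$ and $R=Q(R\cap N)$.
\end{prop}
\begin{proof}
The group $R$ is open and lies in $z^{-1}(O)$. Put $R_j=R\cap E_j$. Then $\varphi$ maps $R_j$ into $(O\cap\Gamma_j)\rtimes G$, and the kernel is pronilpotent by Lemma \ref{frattini}(2). So $R_j$ has a Hall $\pi'$-subgroup $Q_j$, unique up to conjugacy. The index $[R_j:R\cap N]$ divides $|O\cap\Gamma_j|$, so $R_j=Q_j(R\cap N)$.

Put $F_j=\norm_{E_j}(Q_j)$. The Frattini argument gives $E_j=F_jR_j=F_j(R\cap N)$, so $F_j$ is $j$-transitive. Moreover, $F_j\cap R$ has a normal Hall $\pi'$-subgroup. By Lemma \ref{frattini}(3), each $R_j$ has a normal Hall $\pi'$-subgroup. Hence $Q_j$ is the set of all $\pi'$-elements of $R_j$, and $Q=\bigcup_jQ_j$ is as required.
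\end{proof}

\subsection{A uniform bound}
\begin{theorem}\label{uniform}
Assume {\rm(S)}, and assume that $G$ is prosolvable or $\Gamma$ is finite. For each $n\geqslant2$ there is $i(n)\in I$ with the following property. If $E$ is any minimal $\Gamma$-system and $U<N$ is an open subgroup of index $n$, then no $i(n)$-transitive subgroup $F$ satisfies $F\cap N\leqslant U$.
\end{theorem}
\begin{proof}
If $\Gamma$ is finite, choose $i(n)$ with $\Gamma_{i(n)}=\Gamma$ and use Lemma \ref{frattini}(1). From now on, $G$ is prosolvable.

Let $\pi$ be the set of primes $\ell\leqslant n$ which are not in $\Lambda$. Put $O=\bigcap_{\ell\in\pi}O_{\ell'}(\Gamma)$, with $O=\Gamma$ if $\pi$ is empty. By Lemma \ref{structure}(1), the index $m=[\Gamma:O]$ is finite. Choose $i=i(n)$ so large that the following hold.
\begin{enumerate}
\item[(a)] Every prime $\ell\leqslant n$ in $\Lambda$ divides $|\Gamma_i|$.
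\item[(b)] No prime $\ell\leqslant m$ outside $\Lambda$ divides $[\Gamma_j:\Gamma_i]$, for any $j\geqslant i$.
\end{enumerate}
This choice does not depend on $E$. Suppose that $F$ is $i$-transitive and $F\cap N\leqslant U$. Let $U'$ be the normal core of $U$ in $N$, and let $R$ and $Q$ be as in Proposition \ref{hall}.

\medskip\noindent
{\bf Claim 1.} The group $N/U'$ is a $\pi$-group.
\begin{proof}[Proof of Claim 1]
Its order divides $n!$. Let $\ell\leqslant n$ be in $\Lambda$, and let $P$ be the normal procyclic Sylow $\ell$-subgroup of $E_i$ (Proposition \ref{prufer}). By (a), $\ell$ divides $[F:F\cap N]$, so $F\cap P$ is not contained in $N\cap P$. The subgroups of $P$ form a chain, hence $N\cap P\leqslant F$. So the normal Sylow $\ell$-subgroup $N\cap P$ of $N$ lies in $U$, and therefore in $U'$.
\end{proof}

\noindent
{\bf Claim 2.} We have $E=E_iR$.
\begin{proof}[Proof of Claim 2]
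The order of $E/R$ divides $m!$. Choose $j\geqslant i$ with $E=E_jR$. The index $[E:E_iR]$ divides both $|E/R|$ and $[E_j:E_i]=[\Gamma_j:\Gamma_i]$. By (b), all its prime divisors are in $\Lambda$.

Let $\ell\in\Lambda$. For $j'\geqslant j$, let $P_{j'}$ be the normal procyclic Sylow $\ell$-subgroup of $E_{j'}$. Then $P_j$ consists of the $\ell^s$-th powers of elements of $P_{j'}$, where $\ell^s$ is the $\ell$-part of $[\Gamma_{j'}:\Gamma_j]$. Since $s$ is unbounded, $P_j$ has trivial image in the finite group $E/R$. So $\ell$ does not divide $|E/R|$, and the claim follows.
\end{proof}

The subgroup $FQ$ is closed, since $F$ is compact. By Claim 2 and Proposition \ref{hall},
$$FQN=E_iQ=E_i(R\cap N)Q=E_iR=E.$$
Hence $FQ=E$, by Lemma \ref{frattini}(1). By Claim 1, we have $Q\cap N\leqslant U'$, so there is an epimorphism
$$\psi:QN\to QN/Q\cong N/(Q\cap N)\to N/U'.$$
Put $F'=F\cap QN$. From $FQ=E$ we get $F'Q=QN$, so $\psi(F')=N/U'$. On the other hand $F'\leqslant F\cap z^{-1}(O)$, so $[F':F\cap N]$ divides the $\pi'$-number $|\Gamma_i\cap O|$. Thus $\psi(F\cap N)$ has $\pi'$-index in the $\pi$-group $N/U'$. It is therefore the whole group, which contradicts $F\cap N\leqslant U$.
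\end{proof}

\section{Model companions}\label{secmc}
\noindent
We now combine the algebra of Section \ref{secalg} with the bound of Section \ref{secgroups}.

\subsection{Existentially closed $\fG$-fields}
\begin{prop}\label{ec}
If $K$ is an e.c.\ $\fG$-field, then $K$ is free, strict and $\fG$-closed, and every $K_i$ is PAC. Under {\rm(L)}, the converse holds as well.
\end{prop}
\begin{proof}
An e.c.\ $\fG$-field is algebraically closed in each of its $\fG$-extensions, so it is $\fG$-closed. The other three properties follow from Proposition \ref{extensions}.

For the converse, let $L$ be a $\fG$-extension of $K$. It is separable by Lemma \ref{separable}. By Lemma \ref{torsor}(3), the separable algebraic closure of $K$ in $L$ is a $\fG$-subfield, so it equals $K$. Hence $L$ is regular over $K$.

Fix $i$. By Lemma \ref{torsor}(2), the ring $L_i\otimes_{K_i}\Omega=L\otimes_K\Omega$ is a domain, so $L_i$ is regular over $K_i$. As $K_i$ is PAC, there is an ultrapower $K^*$ of $K$ such that $L_i$ embeds in $(K^*)_i$ over $K_i$. Tensoring with $K$ gives an embedding of $\fg_i$-fields
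$$L=L_i\otimes_{K_i}K\to(K^*)_i\otimes_{K_i}K=K^*$$
over $K$. So $K$ is e.c.\ in $L$ with respect to $\Ll_i$. Every formula belongs to some $\Ll_i$, which finishes the proof.
\end{proof}

\subsection{Axioms}
Assume (L) and (S), and assume that $G$ is prosolvable or $\Gamma$ is finite. Let $i(n)$ be as in Theorem \ref{uniform}.

\medskip\noindent
{\bf Axioms for $\gdcf$}
\begin{enumerate}
\item The $\fG$-field $K$ is free and strict.
\item For every $i\in I$, the field $K_i$ is PAC.
\item For every $n\geqslant2$, no separable irreducible polynomial of degree $n$ over $K$ has a root in a $\fg_{i(n)}$-extension of $K$ of degree at most $(n|\Gamma_{i(n)}|)!$.
\end{enumerate}

\medskip\noindent
These conditions are first-order. For strictness this follows from (L), and for (2) from the definability of $K_i$. For (3), a $\fg_i$-extension of a given finite degree is described by a multiplication table and by the values of finitely many operators on a basis. So we can quantify over such extensions in $K$.

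\begin{theorem}\label{existence}
Under the assumptions of this subsection, a $\fG$-field is e.c.\ if and only if it satisfies the axioms above. In particular, $\gdcf$ exists.
\end{theorem}
\begin{proof}
Let $K$ be e.c. Axioms (1) and (2) hold by Proposition \ref{ec}. The $\Gamma$-system of $K$ is minimal by Corollary \ref{closedmin}. So Axiom (3) follows from Theorem \ref{uniform} and Lemma \ref{dictionary}.

Conversely, let $K$ satisfy the axioms. A proper separable algebraic $\fG$-extension of $K$ would contain an element of some degree $n\geqslant2$. By Lemma \ref{dictionary}, applied with $i=i(n)$, this contradicts Axiom (3). So $K$ is $\fG$-closed, and it is e.c.\ by Proposition \ref{ec}.
\end{proof}

\subsection{Non-existence}
Here $\fG$ is arbitrary again.

\begin{prop}\label{needL}
If $\gdcf$ exists, then {\rm(L)} holds.
\end{prop}
\begin{proof}
Suppose that (L) fails, so $p>0$, and let $K$ be e.c. For each $i$ there is $j\geqslant i$ with $\lie(\fg_j)\neq\lie(\fg_i)$. By Lemma \ref{torsor}(4), we have $K^pK_j\subsetneq K^pK_i$. So some element of $K\setminus K^p$ is killed by $\lie(\fg_i)$. By compactness, an elementary extension of $K$ contains an element which is killed by $\lie(\fG)$ and is not a $p$-th power. This model of $\gdcf$ is not strict, contradicting Proposition \ref{ec}.
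\end{proof}

The next two lemmas adapt the method of \cite{BK2}.

\begin{lemma}\label{bounded}
If $\gdcf$ exists, then all its models are bounded fields.
\end{lemma}
\begin{proof}
Put $\kappa=|\Gamma|+\aleph_0$, and let $E$ be the $\Gamma$-system of a model. Representatives of the cosets in $E/N$ generate an abstract subgroup of size at most $\kappa$. It is dense by Corollary \ref{closedmin} and Lemma \ref{frattini}(1). So $N$ has a dense subset of size at most $\kappa$, and hence at most $2^\kappa$ open subgroups. But if a model had infinitely many separable extensions of some degree, then by compactness an elementary extension of it would have more than $2^\kappa$ of them.
\end{proof}

\begin{lemma}\label{unbounded}
Let $E$ be the $\Gamma$-system of an e.c.\ $\fG$-field $K$, and let $N'\leqslant N$ be an open normal subgroup of $E$. If $E/N'$ has non-cyclic finite $\ell$-subgroups of arbitrarily large order, then $K$ is not bounded.
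\end{lemma}
\begin{proof}
Let $A=\widetilde A/N'$ be such a subgroup, and let $d\geqslant2$ be its minimal number of generators. The group $\widetilde A$ lies in some $E_j$. It is projective, since $K_j$ is PAC. Take an epimorphism $\beta:P\to A$, where $P$ is the free pro-$\ell$ group of rank $d$. Then $\ker\beta\leqslant\Phi(P)$, so a lift $\widetilde A\to P$ of the quotient map is onto. It maps $N'$ onto $\ker\beta$.

By the Schreier formula \cite[Theorem 3.6.2]{RZ}, $\ker\beta$ is free pro-$\ell$ of rank $1+|A|(d-1)$. So $N'$ has at least $|A|$ open subgroups of index $\ell$. As $|A|$ is unbounded, $N$ has infinitely many open subgroups of index $\ell[N:N']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{existence} and Proposition \ref{needL}, it only remains to show that (S) is necessary. Suppose that $\Gamma$ has an infinite $\ell$-subgroup which is not Pr\"ufer. This subgroup is not locally cyclic, so it has non-cyclic finite subgroups of arbitrarily large order. Let $K$ be an e.c.\ extension of the field $\ka$ with the trivial action. Then $\bar\sigma=1$ for all $\sigma\in E$, so $N$ is normal in $E$ and $E/N\cong\Gamma$. By Lemmas \ref{unbounded} and \ref{bounded}, $\gdcf$ does not exist.
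\end{proof}

\subsection{Consequences}
The first corollary extends the existence theorem of \cite{HK1} to non-smooth formal groups and imperfect base fields, and it provides a converse.

\begin{cor}\label{connected}
Let $\fG$ be connected, that is, $\Gamma=1$. Then $\gdcf$ exists if and only if $\lie(\fG)$ is finite-dimensional. Its models are the free, strict, separably closed $\fG$-fields.
\end{cor}
\begin{proof}
The first assertion is a case of Theorem \ref{main}. For an e.c.\ field we have $E=N$, so $N=1$ by Lemma \ref{frattini}(1). Conversely, if $K$ is free and separably closed, then $E_i=N=1$. So each $K_i$ is separably closed, hence PAC, and Proposition \ref{ec} applies.
\end{proof}

\begin{cor}
Let $\fG$ be an $\ell$-divisible group over any field, so that $\Gamma\cong(C_{\ell^\infty})^h$ for some $h\geqslant0$. Then $\gdcf$ exists if and only if $h\leqslant1$.
\end{cor}
\begin{proof}
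We have $\lie(\fG)=\lie(\fG[\ell])$, so (L) holds. Condition (S) means that $h\leqslant1$, and in this case $G$ is Abelian.
\end{proof}

For instance, the $p$-divisible group of an Abelian variety in characteristic $p$ has a model companion exactly when the $p$-rank of the variety is at most one.

\begin{cor}\label{locfin}
Let $\Gamma$ be any locally finite group. The theory of fields with an action of $\Gamma$ by automorphisms has a model companion if and only if $\Gamma$ satisfies {\rm(S)}. This holds in each fixed characteristic, and also when the characteristic is not specified.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the constant group scheme $\Gamma$ over a prime field. Here strictness means perfection, and $i(n)$ depends only on $\Gamma$. So the axioms can be written in the language of $\Gamma$-fields, uniformly in the characteristic.
\end{proof}

Condition (S) passes to subgroups. So for locally finite groups, Corollary \ref{locfin} answers positively the question \cite[Question 4.8]{BK2} whether the existence of a model companion passes to subgroups. See \cite{Yan} for progress on this question for groups with elements of infinite order.

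Finally, the simplicity results of \cite{HK3,BK1} extend to our setting.

\begin{cor}
If $\gdcf$ exists, then each of its completions is simple. A completion is stable if and only if $\Gamma=1$.
\end{cor}
\begin{proof}
Let $K$ be a model. As $K$ has finite dimension over $K_i$ and the operators from $\Hh_i$ are $K_i$-linear, the $\Ll_i$-reduct of $K$ is interpretable with parameters in the pure field $K_i$. By Lemma \ref{bounded}, $K$ is bounded. Since $N$ is open in $E_i$, the field $K_i$ is bounded too. Bounded PAC fields are simple \cite{CP}, so no $\Ll$-formula has the tree property.

If $\Gamma=1$, then every $K_i$ is separably closed, hence stable \cite{Wood}, and so no $\Ll$-formula has the order property. Otherwise some definable subfield $K_i$ is PAC and not separably closed, so it has the independence property \cite{Dur}.
\end{proof}

\section{Twisted forms}\label{sectwist}
\noindent
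Conditions (L) and (S) are invariant under extension of the base field. We show that the existence of $\gdcf$ is not, so some assumption on $G$ is needed in Theorem \ref{main}.

For a finite group $B$, we regard $B\rtimes\aut(B)$ as a group of permutations of $B$. The construction below starts from the exceptional transitive affine action of $\mathrm{GL}_3(2)$ on $\Ff_2^3$, which also underlies Byott's work \cite{By} on such permutation groups.

\begin{lemma}\label{holomorph}
There are a finite $\{2,7\}$-group $B$ and a transitive group $\Delta\leqslant B\rtimes\aut(B)$ such that every transitive subgroup of $\Delta$ has order divisible by $3$.
\end{lemma}
\begin{proof}
Put $B_0=\Ff_2^3$, $T=\mathrm{GL}_3(2)$ and $A=B_0\rtimes T$. The group $A$ has a subgroup $T'\cong\mathrm{PSL}_2(7)$ which acts on $B_0$ as on the projective line over $\Ff_7$. The projection $\theta:T'\to T$ is an isomorphism, and it is the identity on the point stabilizer $S=T\cap T'$. The group $S$ has order $21$ and acts transitively on $\Ff_7$ by affine maps $x\mapsto\chi(s)x+c(s)$. Choose $g:T'\to\Ff_7$ such that $g(1)=0$ and $g(su)=\chi(s)g(u)+c(s)$ for $s\in S$ and $u\in T'$.

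Let $V$ be the space of functions $f:A\to\Ff_7$ satisfying $f(sa)=\chi(s)f(a)$ for $s\in S$. The group $A$ acts on $V$ by $(a\cdot f)(x)=f(xa)$. Put $X=V\rtimes A$ and $B=V\rtimes B_0$, so that $B$ is normal in $X$. Consider the pairs $(vt,w\theta(t))\in X\times X$, with $v,w\in V$ and $t\in T'$, such that
\begin{equation}\label{cond}
v(u)-w(\theta(u))=g(ut)-g(u)\qquad\text{for all }u\in T'.\tag{$*$}
\end{equation}
They form a subgroup: in a product, the right-hand sides add up to
$$\big(g(ut)-g(u)\big)+\big(g(utt_1)-g(ut)\big)=g(utt_1)-g(u).$$
Every $t\in T'$ occurs, since we may take $w=0$, define $v$ on $T'$ by \eqref{cond}, and extend it by zero. Such a pair $(x,x')$ acts on $B$ by $b\mapsto xbx'^{-1}$. As $xx'^{-1}\in B$, this permutation belongs to $B\rtimes\aut(B)$. Let $\Delta$ be the resulting permutation group.

The pair $(vt,w\theta(t))$ acts on $B/V=B_0$ as $t$ does. So $\Delta$ is transitive on $B/V$, and the pair preserves $V$ if and only if $t\in S$. In this case it acts on $V$ by $f\mapsto v+t\cdot f-w$. By \eqref{cond} with $u=1$, it changes the value $f(1)$ to $\chi(t)f(1)+c(t)$. Hence the stabilizer of $V$ acts transitively on the fibres of the map $f\mapsto f(1)$, and this action factors through $S$.

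Now let $f\in V$ with $f(1)=0$, so $f$ vanishes on $S$. Define $w\in V$ by $w(\theta(u))=f(u)$ for $u\in T'$, and $w=0$ outside $T$. Then $w$ vanishes on $T'$. So $v=f+w$ and $w$ satisfy \eqref{cond} with $t=1$, and this pair acts on $V$ as the translation by $f$. It follows that $\Delta$ is transitive on $B$.

Let $\Delta'\leqslant\Delta$ be transitive, and let $T''\leqslant T'$ be the group it induces on $B_0$. Then $T''$ is transitive on $B_0$ and $T''\cap S$ is transitive on $\Ff_7$. So $56$ divides $|T''|$. The simple group $T'$ of order $168$ has no subgroup of index $3$. Hence $T''=T'$, and $3$ divides $|\Delta'|$.
\end{proof}

\begin{theorem}\label{twisted}
In every characteristic there are a field $k$ and an \'etale ind-finite group scheme $\fG$ over $k$, satisfying {\rm(L)} and {\rm(S)}, such that $\gdcf$ does not exist, although it exists after a finite Galois extension of $k$.
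\end{theorem}
\begin{proof}
Take $B$ and $\Delta$ from Lemma \ref{holomorph}, and a Galois extension $k\subseteq k'$ with group $\Delta$. For example, let $\Delta$ permute the variables of a rational function field $k'$. The group $\aut(\ka/k)$ acts on $B$ in two ways. The action through $\Delta\to\aut(B)$ defines a finite \'etale group scheme $\mathfrak b$. The transitive action through $\Delta$ defines a scheme $\spec(M)$, where $M\subseteq\ka$ is the field corresponding to the stabilizer of $1\in B$. Right multiplication in $B$ gives an action of $\mathfrak b$ on $\spec(M)$.

Put $\fG=C_{3^\infty}\times\mathfrak b$. Conditions (L) and (S) hold. Over $k'$ the group scheme is constant, so there Theorem \ref{main} gives a model companion.

Let $C_{3^\infty}$ act trivially on $M$, and let $K$ be an e.c.\ $\fG$-extension of $M$. Form the $\Gamma$-system $E$ of $K$ using an embedding $\ka\subseteq\Omega$ over $M$. Then
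$$\varphi(E)\leqslant C_{3^\infty}\times(B\rtimes G),$$
and the second coordinate of $\varphi(\sigma)$ is $\sigma|_{k'}\in\Delta$. The group $\varphi(E)$ is infinite and $B\rtimes G$ is finite, so $\varphi(E)$ contains $C_{3^\infty}$. Therefore $\varphi(E)=C_{3^\infty}\times\Delta'$ for a transitive subgroup $\Delta'\leqslant\Delta$. By Lemma \ref{holomorph}, $\varphi(E)$ contains $C_{3^\infty}\times C_3$. Since $G$ is finite, $\ker\varphi$ is open. By Lemma \ref{unbounded} with $N'=\ker\varphi$, the field $K$ is not bounded. By Lemma \ref{bounded}, $\gdcf$ does not exist.
\end{proof}

\begin{remark}
We do not obtain a full criterion when $\Gamma$ is infinite and $G$ is not prosolvable. Theorem \ref{twisted} shows that such a criterion has to involve the Galois action. Formal groups whose group of points is not locally finite are also outside the scope of this paper; for them the problem is open already in the constant case, see \cite{BK2,Yan}.
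\end{remark}

\begin{thebibliography}{99}
\bibitem{Bel} V. V. Belyaev, \emph{Locally finite groups with Chernikov Sylow $p$-subgroups}, Algebra and Logic 20 (1981), 393--402.
\bibitem{BK1} \"O. Beyarslan and P. Kowalski, \emph{Model theory of Galois actions of torsion Abelian groups}, J. Inst. Math. Jussieu 22 (2023); arXiv:2003.02329.
\bibitem{BK2} \"O. Beyarslan and P. Kowalski, \emph{Galois actions of finitely generated groups rarely have model companions}, Bull. London Math. Soc. 56 (2024); arXiv:2210.00800.
\bibitem{By} N. P. Byott, \emph{On insoluble transitive subgroups in the holomorph of a finite soluble group}, arXiv:2205.13464.
\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998), 71--92.
\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
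\bibitem{Dix} M. R. Dixon, \emph{Sylow theory, formations and Fitting classes in locally finite groups}, World Scientific, 1994.
\bibitem{DL} J. Dobrowolski and O. Le\'on S\'anchez, \emph{Fields with Lie-commuting and iterative operators}, arXiv:2506.19489.
\bibitem{Dur} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model theory of algebra and arithmetic, Lecture Notes in Math. 834, Springer, 1980.
\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.
\bibitem{Gog} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.
\bibitem{Gor} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.
\bibitem{HK1} D. Hoffmann and P. Kowalski, \emph{Existentially closed fields with $G$-derivations}, arXiv:1404.7475.
\bibitem{HK2} D. M. Hoffmann and P. Kowalski, \emph{Existentially closed fields with finite group actions}, J. Math. Log. 18 (2018); arXiv:1604.03581.
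\bibitem{HK3} D. M. Hoffmann and P. Kowalski, \emph{Model theory of fields with finite group scheme actions}, J. Symb. Log. 88 (2023); arXiv:2006.03147.
\bibitem{KP} \"O. Kasal and D. Pierce, \emph{Chains of theories and companionability}, arXiv:1303.6759.
\bibitem{Mon} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.
\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.
\bibitem{Sjo} N. Sj\"ogren, \emph{The model theory of fields with a group action}, Research Reports in Mathematics, Stockholm University, 2005.
\bibitem{Wood} C. Wood, \emph{Notes on the stability of separably closed fields}, J. Symb. Log. 44 (1979), 412--416.
\bibitem{Yan} M. Yanagawa, \emph{Baumslag--Solitar subgroups obstruct model companions for fields with group actions}, arXiv:2609.01996.
\bibitem{Zie} M. Ziegler, \emph{Separably closed fields with Hasse derivations}, J. Symb. Log. 68 (2003), 311--318.
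\end{thebibliography}
\end{document}
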